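# Uniform convergence of conditional distributions of monotone absorbed Markov processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study order preserving Markov processes absorbed when they leave an increasing set. Under a splitting condition, their conditional distributions converge to a unique quasi-stationary distribution, exponentially fast and uniformly in the initial law, if and only if they come down from infinity faster than they are absorbed. The criterion needs no irreducibility, density, Harnack inequality, contraction or boundary regularity, and it holds in infinite dimension. It covers birth and death processes with memory, and cooperative Lotka–Volterra systems and Allen–Cahn equations driven by a single Brownian motion or Lévy process. For such models, convergence in total variation can fail.

## 1. Introduction

Let $X$ be a Markov process on $E\cup\{\partial\}$, absorbed at $\partial$ at time $\tau_\partial$. A probability measure $\alpha$ on $E$ is *quasi-stationary* if $\mathbb P_\alpha(X_t\in\cdot\mid t<\tau_\partial)=\alpha$ for all $t$. One wants to know whether the law of the survivors converges to such a measure, at a speed that does not depend on the initial law.

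Champagnat and Villemonais [8] proved that uniform exponential convergence in total variation is equivalent to the existence of a probability measure $\nu$ and of $t_0,c_1,c_2>0$ such that, for all $x\in E$ and $t\ge0$,

- (A1) $\mathbb P_x(X_{t_0}\in\cdot\mid t_0<\tau_\partial)\ge c_1\nu$;
- (A2) $\mathbb P_\nu(t<\tau_\partial)\ge c_2\,\mathbb P_x(t<\tau_\partial)$.

In [9], which is the starting point of this paper, they checked these conditions for multidimensional Lotka–Volterra processes. Two Lyapunov functions control the process near the boundary, and local Doeblin and Harnack inequalities control it inside.

This approach needs enough noise. If a spatial population is driven by one environmental variable, the laws started from two different states can be mutually singular at all times. Then (A1) is false, and no criterion for convergence in total variation, such as those of [2, 4, 10, 16], can apply. The results of [1, 14] on stochastic PDEs concern noise of infinite rank.

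For singular processes, Champagnat, Strickler and Villemonais [11] obtained Wasserstein convergence when the killing rate is Lipschitz and a contraction property holds. Absorption at a threshold is harder, since two trajectories can have different fates however close they are. Vysotsky and Wachtel [27] treated the chain $X_{k+1}=aX_k\pm1$ killed below $0$, with $a\le2/3$, through its explicit structure.

Our goal is a general theory for processes that preserve a partial order. Without absorption, this theory is classical: a splitting condition replaces Doeblin's condition [5, 13, 19, 21], and a single Brownian motion makes a reaction–diffusion equation ergodic [6]. These arguments do not extend directly to survivors, because conditioning does not preserve monotonicity. Earlier uses of monotonicity for conditioned processes include [25], in dimension one, and [15], on countable spaces under a Holley inequality.

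Following [5], we use the distance
$$\|\mu-\mu'\|_\uparrow=\sup\{|\mu(U)-\mu'(U)|:\ U\text{ measurable and increasing}\}.$$
It is the Kolmogorov distance on $\mathbb R$, and the total variation distance when the order is equality. It controls the joint distribution function of any finite family of increasing observables. We look for $C,\gamma>0$ such that
$$\big\|\mathbb P_\mu(X_t\in\cdot\mid t<\tau_\partial)-\alpha\big\|_\uparrow\le Ce^{-\gamma t},\qquad\forall t\ge0,\tag{1.1}$$
for all probability measures $\mu$ on $E$ with $\mathbb P_\mu(1<\tau_\partial)>0$.

Our general results are a Lyapunov criterion (Theorem 2.2), a necessary and sufficient condition for (1.1) (Theorem 2.3), and sufficient conditions on a random flow (Theorem 2.4). The second is a counterpart, in any dimension, of the known link between uniform convergence and coming down from infinity for birth and death processes on $\mathbb N$ [24].

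We state two consequences. Let $\mathbb T=(\mathbb R/\mathbb Z)^n$, where $n=0$ is allowed and gives ordinary stochastic differential equations. Functions on $\mathbb T$ are ordered pointwise. Let $L^1,\dots,L^q$ be independent real Lévy processes, each with a Gaussian component or upward jumps. The case $q=1$ is allowed.

Consider first the Lotka–Volterra system in a random environment
$$du_i=\Big[D_i\Delta u_i+u_i\Big(r_i(\xi)-\sum_{j=1}^dc_{ij}u_j\Big)\Big]dt+u_i\circ d\Lambda^i_t,\qquad\Lambda^i=\sum_k\sigma_{ik}L^k,\tag{1.2}$$
for $1\le i\le d$. Here $D_i>0$, the $r_i$ are continuous, $\sigma_{ik}\ge0$ and $\sum_k\sigma_{ik}>0$. The solution is defined pathwise in Section 5, and is the Stratonovich one for Brownian noise.

**Theorem 1.1.** *Assume weak cooperation: $c_{ij}\le0$ for $i\neq j$, and there is $p\in(0,\infty)^d$ with $\sum_jc_{ij}p_j>0$ for all $i$. Let $E\subset C(\mathbb T;\mathbb R_+^d)$ be any nonempty increasing Borel set on which no species is rare: for some $\varepsilon>0$, the set $\{\xi:x_i(\xi)\ge\varepsilon\}$ has measure at least $\varepsilon$ for all $x\in E$ and all $i$. Then the solution of (1.2) absorbed on leaving $E$ has a unique quasi-stationary distribution, and (1.1) holds.*

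With additive noise, the domain can be any increasing set. Consider
$$du=[\Delta u+f(\xi,u)]\,dt+\sum_k\sigma_k(\xi)\,dL^k_t,\tag{1.3}$$
where the $\sigma_k\in C^2(\mathbb T)$ are nonnegative and $\sum_k\sigma_k>0$. The function $f$ is continuous, and locally Lipschitz in $u$ uniformly in $\xi$.

**Theorem 1.2.** *Assume that $\operatorname{sign}(u)f(\xi,u)\le a-a'|u|^{1+\beta}$ for some $a,a',\beta>0$. For every nonempty increasing Borel set $E\subset C(\mathbb T)$, the solution of (1.3) absorbed on leaving $E$ has a unique quasi-stationary distribution, and (1.1) holds.*

For the Allen–Cahn equation, $f=u-u^3$, one can take for $E$ the basin of attraction of the state $+1$, with no information on its boundary. To our knowledge, even uniqueness was unknown in both theorems. Remark 3 shows that (1.1) cannot be improved to total variation, and that $E$ cannot be an arbitrary open set. Competitive systems conditioned on coexistence are outside the scope of the method.

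The main idea is the following. For a monotone random map, the preimage of an increasing set is increasing, so these preimages form a Markov chain of sets, a version of Siegmund's dual [26]. Suppose that, with positive probability, all survivors are sent above a point $z$. On that event all increasing sets containing $z$ have the same preimage. Thus the dual chain regenerates even though the process itself never does. We use this through Nummelin's splitting [23], carried out in the cone of increasing functions. Renewal decompositions were used for scalar autoregressive chains in [18]. Finally, Harris' inequality [17] replaces the analysis near the boundary.

The criteria are stated in Section 2 and proved in Section 3. Section 4 applies them to birth and death processes with memory. Section 5 proves Theorems 1.1 and 1.2.

## 2. General criteria on ordered spaces

### 2.1 Definitions and notations

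Let $S$ be a Polish space with a closed partial order $\le$. A set $U\subset S$ is *increasing* if $x\in U$ and $x\le y$ imply $y\in U$. Two probability measures that agree on increasing sets are equal [20, Theorem 2].

We fix a nonempty increasing Borel set $E\subset S$. Time runs through $\mathbb Z_+$ or $\mathbb R_+$, and
$$P_tg(x)=\mathbb E_x[g(X_t)\mathbf 1_{t<\tau_\partial}],\qquad P=P_1.$$
For a process absorbed on leaving $E$, the notation $t<\tau_\partial$ stands for the event that the path stays in $E$ on $[0,t]$. This event is co-analytic, so "measurable" will mean universally measurable.

Let $\mathcal C$ be the cone of measurable increasing functions $E\to[0,\infty)$, and $\mathcal C_1=\{g\in\mathcal C:g\le1\}$. Then $\|\mu-\mu'\|_\uparrow=\sup_{\mathcal C_1}|\mu(g)-\mu'(g)|$.

For a compact $\Gamma\subset S$, let $\Gamma^\uparrow$ and $\Gamma^\downarrow$ be the sets of points above, respectively below, some point of $\Gamma$. Both are closed. We put $[\Gamma]=\Gamma^\uparrow\cap\Gamma^\downarrow$.

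### 2.2 A Lyapunov criterion and a necessary and sufficient condition

**Assumption 1.** *We have $P_t\mathcal C_1\subset\mathcal C_1$ for all $t$. There is $k_0\in\{0,1\}$ such that, for every compact $\Gamma$, the measures $P_{k_0}(x,\cdot)$, $x\in E\cap[\Gamma]$, are tight in $S$.*

The tightness condition is automatic in $\mathbb R^d$, with $k_0=0$.

**Assumption 2.** *There are a probability measure $\nu$ on $E$, a function $h\in\mathcal C_1$ and $c>0$ such that $\nu(h)>0$, $h\ge cP1$, and*
$$Pg-\nu(g)h\in\mathcal C,\qquad\forall g\in\mathcal C_1.\tag{2.1}$$

When the order is equality, this is (A1). In general it requires no overlap between the measures $P(x,\cdot)$. We shall see that it implies the existence of
$$\rho=e^{-\lambda_0}=\lim_{n\to\infty}\nu(P^n1)^{1/n}\in(0,1].$$

**Definition 2.1.** A measurable set $K\subset E$ is *dominated* if there are integers $k,\ell\ge0$ and a constant $D$ such that $P^kg(x)\le D\,\nu(P^\ell g)$ for all $x\in K$ and $g\in\mathcal C_1$.

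When the order is equality, this is a Harnack inequality. For a genuine order it can hold for free: $\{x\in E:x\le z\}$ is dominated as soon as the process started from $\nu$ can be alive and above $z$ at some integer time.

**Assumption 3.** *There are $V\in\mathcal C$ with $V\ge1$, a dominated set $K$ on which $V$ is bounded, an integer $m\ge1$, and constants $b$ and $0\le\theta<\rho$ such that*
$$P_tV\le bV\quad(t\le1),\qquad P^m(V\mathbf 1_{E\setminus K})\le\theta^mV.$$

**Theorem 2.2.** *Under Assumptions 1–3, there is a unique quasi-stationary distribution $\alpha$ with $\alpha(V)<\infty$, and $\alpha P_t=e^{-\lambda_0t}\alpha$. There are $\eta\in\mathcal C$ and $C,\gamma>0$ such that $P_t\eta=e^{-\lambda_0t}\eta$, $\ C^{-1}P1\le\eta\le CV$, and*
$$\big|e^{\lambda_0t}P_tg-\alpha(g)\eta\big|\le Ce^{-\gamma t}PV,\qquad\forall t\ge1,\ g\in\mathcal C_1.\tag{2.2}$$
*For every $\mu$ with $\mathbb P_\mu(1<\tau_\partial)>0$ and every $t\ge0$,*
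$$\big\|\mathbb P_\mu(X_t\in\cdot\mid t<\tau_\partial)-\alpha\big\|_\uparrow\le Ce^{-\gamma t}\,\mathbb E_\mu[V(X_1)\mid1<\tau_\partial].\tag{2.3}$$
*If $V$ is bounded, then $\alpha$ is the only quasi-stationary distribution and (1.1) holds.*

**Theorem 2.3.** *Suppose that Assumptions 1 and 2 hold, and that $E$ is the union of dominated sets $K_1\subset K_2\subset\cdots$ with $E\setminus K_j$ increasing. Then (1.1) holds for some probability measure $\alpha$ on $E$ if and only if there are $j,m\ge1$ such that*
$$\sup_{x\in E}\mathbb P_x(X_m\notin K_j,\ m<\tau_\partial)<e^{-\lambda_0m}.\tag{2.4}$$
*In that case the conclusions of Theorem 2.2 hold with $V=1$.*

*Remark 1.* When $V=1$, (2.2) gives $\mathbb P_x(t<\tau_\partial)=\eta(x)e^{-\lambda_0t}(1+O(e^{-\gamma t}))$ uniformly in $x$. Since $\eta g$ is increasing for $g\in\mathcal C_1$, it also gives uniform exponential ergodicity, for $\|\cdot\|_\uparrow$, of the $Q$-process semigroup $g\mapsto e^{\lambda_0t}P_t(\eta g)/\eta$ on $\{\eta>0\}$.

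### 2.3 Monotone flows

Suppose now that $X$ is a Markov process on $S$ absorbed on leaving $E$. Suppose that, before absorption, its path on $[0,1]$ started from $x$ is $t\mapsto\Phi_t(x,\omega)$, where $\Phi$ is jointly Borel and increasing in $x$. Let
$$H_x=\{\omega:\Phi_t(x,\omega)\in E\text{ for all }t\le1\}.$$
Let $z_1\le z_2\le\cdots$ be points of $S$ such that every point of $S$ is below one of them. We use two conditions.

- **(U)** For every $j$, there are an event $A_j$ and $c_j>0$ such that, for all $x\in E$, $\Phi_1(x)\ge z_j$ on $A_j\cap H_x$ and $\mathbb P(A_j\cap H_x)\ge c_j\mathbb P(H_x)$.
- **(D)** $\inf_{x\in E}\mathbb P(\Phi_1(x)\le z_j)\to1$ as $j\to\infty$.

We call the noise *associated* if the space of the $\omega$'s is partially ordered and $\mathbb P(A\cap B)\ge\mathbb P(A)\mathbb P(B)$ for all increasing events $A,B$.

**Theorem 2.4.** *Assume the tightness condition of Assumption 1, and that $\mathbb P(H_x)>0$ for some $x\in E$.*

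*(i) Under (U), the hypotheses of Theorem 2.3 hold with $K_j=\{x\in E:x\le z_j\}$. If (D) also holds, there is a unique quasi-stationary distribution and (1.1) holds.*

*(ii) Condition (U) holds if the noise is associated, $\Phi$ is increasing in $\omega$, and*
$$\mathbb P\big(\Phi_1(x)\ge z_j\text{ for all }x\in E\big)>0,\qquad\forall j.\tag{2.5}$$

Conditions (2.5) and (D) concern the flow without absorption. The boundary of $E$ plays no role in them.

*Remark 2.* Total variation is recovered when a local Doeblin condition is available. Assume that Theorem 2.2 applies with $V=1$, that $\lambda_0>0$ and that $P1>0$ on $E$. Suppose that $P_{t_1}(x,\cdot)\ge a\nu'$ for all $x\in G$, where $a>0$, $\nu'$ is a probability measure, and $G$ is a difference of two increasing sets with $\alpha(G)>0$. By (1.1), $\mathbb P_x(X_t\in G\mid t<\tau_\partial)\ge\alpha(G)/2$ for $t$ large and all $x$, which gives (A1) for $\nu'$. Condition (A2) follows from $P_t1\le Ce^{-\lambda_0t}$ and $\nu'(P_t1)\ge e^{-\lambda_0t}\nu'(\eta)/\sup\eta$.

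## 3. Proof of the results of Section 2

### 3.1 A renewal decomposition

We work under Assumptions 1 and 2. Put $Rg=Pg-\nu(g)h$. This operator preserves bounded functions of $\mathcal C$, and $Rg\le Pg$ for such functions. Define
$$a_j(g)=\nu(R^jg),\qquad u_0=1,\qquad u_n=\nu(P^{n-1}h),\qquad f_n=a_{n-1}(h)\quad(n\ge1).$$
The $a_j$ are nonnegative on $\mathcal C$. Induction on $n$ gives
$$P^ng=R^ng+\sum_{j=0}^{n-1}a_j(g)P^{n-1-j}h,\qquad P^nh=\sum_{j=0}^nu_{n-j}R^jh.\tag{3.1}$$
Integrating the first identity against $\nu$ yields
$$\nu(P^ng)=\sum_{j=0}^na_j(g)u_{n-j}.\tag{3.2}$$

For $g=h$, this says that $(u_n)$ is the renewal sequence of $(f_n)$. In particular $u_{n+k}\ge u_nu_k$, and $u_1=f_1=\nu(h)>0$. Since $cP1\le h\le P1$,
$$c\,\nu(P^n1)\le u_n\le\nu(P^n1)\le1.\tag{3.3}$$
Hence $\rho$ exists, and $U(s)=\sum u_ns^n$ has radius of convergence $1/\rho$. Also $P^{n+1}1\ge\nu(P^n1)h\ge cu_nP1$. So the conditional laws are defined at all times when $\mu(P1)>0$.

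Now add Assumption 3. Write $\|g\|=\sup|g|/V$ and $\mathcal C_V=\{g\in\mathcal C:\|g\|<\infty\}$. For all $N$, we have $\nu(V\wedge N)h\le PV\le bV$, so $\nu(V)<\infty$. By truncation, $R$ preserves $\mathcal C_V$, and (3.1), (3.2) and the inequality of Definition 2.1 hold on $\mathcal C_V$. Since $P$ is a positive kernel,
$$0\le R^{n+k}g\le P^kR^ng,\qquad g\in\mathcal C_V.\tag{3.4}$$

The next lemma is the key estimate.

**Lemma 3.1.** *There are $M$ and $\kappa<1$ such that $\|R^ng\|\le M(\kappa\rho)^n\|g\|$ for all $g\in\mathcal C_V$ and $n\ge0$.*

*Proof.* By Assumption 3, every $\phi\in\mathcal C_V$ satisfies
$$P^m\phi\le\theta^m\|\phi\|V+(\sup_K\phi)\,P^m1.\tag{3.5}$$

*Step 1: a bound under $\nu$.* Let $w_n=\nu(P^nV)$ and $v=\sup_KV$. By (3.5) and (3.3),
$$w_{n+m}\le\theta^mw_n+(v/c)\,u_{n+m}.$$
Fix $0<s<1/\rho$, multiply by $s^{n+m}$, sum over $n\le N$, rearrange and let $N\to\infty$. This gives
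$$\big(1-(\theta/\rho)^m\big)\sum_ns^nw_n\le\sum_{n<m}\rho^{-n}w_n+(v/c)\,U(s).$$
As $U(s)\ge1$, we get $\sum s^nw_n\le M_1U(s)$ with $M_1$ independent of $s$. By (3.2),
$$U(s)\sum_js^ja_j(g)=\sum_ns^n\nu(P^ng)\le M_1\|g\|\,U(s).$$
Divide by $U(s)$ and let $s\uparrow1/\rho$:
$$a(g):=\sum_j\rho^{-j}a_j(g)\le M_1\|g\|.\tag{3.6}$$

*Step 2: a bound in norm.* Let $r_n=\|R^ng\|$, so that $r_n\le b^n\|g\|$. Let $k,\ell,D$ be the constants of the dominated set $K$. For $n\ge k$, (3.4), (3.2) and $u_j\le1$ give
$$\sup_KR^ng\le\sup_KP^kR^{n-k}g\le D\,\nu(P^\ell R^{n-k}g)\le D\sum_{i=0}^\ell a_{n-k+i}(g).$$
By (3.4) and (3.5), it follows that
$$r_{n+m}\le\theta^mr_n+D\sum_{i=0}^\ell a_{n-k+i}(g),\qquad n\ge k.$$
Multiply by $\rho^{-n-m}$ and sum as in Step 1. By (3.6), there is $M>1$ such that
$$\mathcal N(g):=\sum_n\rho^{-n}\|R^ng\|\le M\|g\|,\qquad g\in\mathcal C_V.$$

*Step 3: geometric decay.* We use Datko's argument [12]. We have
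$$\mathcal N(\rho^{-1}Rg)=\mathcal N(g)-\|g\|\le(1-1/M)\,\mathcal N(g).$$
Since $R$ preserves $\mathcal C_V$, this can be iterated. As $\|g\|\le\mathcal N(g)\le M\|g\|$, the lemma follows with $\kappa=1-1/M$. ∎

### 3.2 Proof of Theorem 2.2

*Step 1: convergence of the semigroup.* We first recall the proof of Kendall's renewal theorem [22]. Let
$$F(s)=\sum_{n\ge1}\rho^{-n}f_ns^n,\qquad\tilde U(s)=U(s/\rho)=\sum_{k\ge0}F(s)^k.$$
By Lemma 3.1, $F$ is analytic on $\{|s|<1/\kappa\}$. The radius of convergence of $\tilde U$ is $1$. This forces $F(1)=1$: if $F(1)>1$, then $\tilde U$ diverges at some $s<1$, and if $F(1)<1$, it converges at some $s>1$.

Since $f_1>0$, the only solution of $F(s)=1$ in the closed unit disc is $s=1$, and it is simple. So $(1-s)\tilde U(s)$ extends analytically to a disc of radius larger than $1$. Therefore $\rho^{-n}u_n$ converges geometrically fast to $u_\infty=1/F'(1)>0$.

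The convolution of a geometrically decaying sequence with a geometrically convergent one converges geometrically. We apply this twice, using Lemma 3.1. By the second identity in (3.1), $\rho^{-n}P^nh$ converges geometrically in $\|\cdot\|$ to
$$\eta_0=u_\infty\sum_j\rho^{-j}R^jh.$$
By the first identity, there are $C,\gamma>0$ such that
$$|\rho^{-n}P^ng-\alpha(g)\eta|\le Ce^{-\gamma n}\|g\|V,\qquad g\in\mathcal C_V,\tag{3.7}$$
where $\alpha(g)=a(g)/a(1)$ and $\eta=a(1)\eta_0/\rho$. Since $a(1)\ge1$, we have $\eta\in\mathcal C_V$ and $\eta\ge u_\infty h\ge cu_\infty P1$.

*Step 2: the functional $\alpha$ is a probability measure.* Let $\mu_n=\nu P^n/\nu(P^n1)$. Integrating (3.7) against $\nu$ shows that $\mu_n(g)\to\alpha(g)$ uniformly on $\mathcal C_1$. Given $\varepsilon>0$, fix $N$ such that $|\mu_n(g)-\alpha(g)|\le\varepsilon$ on $\mathcal C_1$ for all $n\ge N$.

Take a compact $\Gamma$ with $\mu_N(\Gamma)\ge1-\varepsilon$. The sets $\Gamma^\uparrow$ and $S\setminus\Gamma^\downarrow$ are increasing, so $\mu_n([\Gamma])\ge1-6\varepsilon$ for $n\ge N$. Now
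$$\mu_{n+k_0}=\mu_nP^{k_0}/\mu_n(P^{k_0}1),$$
and the denominator is at least $cu_1$ by (3.3). Assumption 1 therefore shows that $(\mu_n)$ is tight in $S$. Let $\alpha'$ be a weak limit point.

Let $B\subset S$ be measurable and increasing. Choose a compact $\Gamma\subset B$ with $\mu_N(\Gamma)\ge\mu_N(B)-\varepsilon$. The set $\Gamma^\uparrow$ is closed, increasing and contained in $B$, so
$$\alpha'(B)\ge\alpha'(\Gamma^\uparrow)\ge\liminf_n\mu_n(\Gamma^\uparrow)\ge\mu_N(\Gamma^\uparrow)-2\varepsilon\ge\alpha(\mathbf 1_B)-4\varepsilon.$$
The same argument for $S\setminus B$, with $\Gamma^\downarrow$, gives the opposite bound. Hence $\alpha'(B)=\alpha(\mathbf 1_B)$.

In particular $\alpha'(E)=1$. Integrating over level sets gives $\alpha'=\alpha$ on $\mathcal C_1$. From now on $\alpha$ denotes this measure. By (3.6) and monotone convergence, $\alpha(V)\le M_1$.

*Step 3: quasi-stationarity.* Let $g\in\mathcal C_1$. Letting $n\to\infty$ in $\rho^{-n}P^nP_tg=P_t(\rho^{-n}P^ng)$ gives
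$$\alpha(P_tg)\,\eta=\alpha(g)\,P_t\eta.$$
Hence $P_t\eta=\alpha(P_t1)\eta$ and $\alpha(P_tg)=\alpha(P_t1)\alpha(g)$. The function $t\mapsto\alpha(P_t1)$ is multiplicative and nonincreasing. It equals $\rho$ at $t=1$, since (3.7) gives $P\eta=\rho\eta$. So it equals $\rho^t$. The measures $\rho^{-t}\alpha P_t$ and $\alpha$ agree on increasing sets, hence are equal.

*Step 4: conclusion.* Write $t=1+n+s$ with $n\in\mathbb Z_+$ and $s\in[0,1)$. Apply (3.7) to $P_sg\in\mathcal C_1$, and then apply $P$. This gives (2.2).

Let $\mu(P1)>0$. We may assume that $\mu(PV)<\infty$, so that $0<\mu(\eta)<\infty$. Put $\epsilon_t=Ce^{-\gamma t}\mu(PV)/\mu(\eta)$. If $t\ge1$ and $\epsilon_t\le1/2$, then (2.2) for $g$ and for $1$ gives
$$\Big|\frac{\mu(P_tg)}{\mu(P_t1)}-\alpha(g)\Big|\le4\epsilon_t,\qquad g\in\mathcal C_1.$$
If $\epsilon_t>1/2$, this bound is trivial. Since $\mu(\eta)\ge cu_\infty\mu(P1)$, we obtain (2.3) for $t\ge1$. It extends to $t<1$ by enlarging $C$.

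Finally, if $\mu$ is quasi-stationary, the last factor in (2.3) equals $\mu(V)$. So $\mu=\alpha$ when $\mu(V)<\infty$. ∎

### 3.3 Proof of Theorem 2.3

Condition (2.4) is Assumption 3 with $V=1$ and $K=K_j$, so it is sufficient.

Conversely, assume (1.1). Since $P1\in\mathcal C_1$,
$$\Big|\frac{\mu(P^{n+1}1)}{\mu(P^n1)}-\alpha(P1)\Big|\le Ce^{-\gamma n}$$
whenever $\mu(P1)>0$. Taking $\mu=\nu$ shows that $\alpha(P1)=\rho$. Taking $\mu=\delta_x$ and multiplying these bounds shows that $P^n1\le C'\rho^n$ on $E$. As $E\setminus K_j$ is increasing, a second use of (1.1) gives
$$\mathbb P_x(X_n\notin K_j,\ n<\tau_\partial)\le C'\rho^n\big(\alpha(E\setminus K_j)+Ce^{-\gamma n}\big).$$
This proves (2.4) for $j$ and $n$ large. ∎

### 3.4 Proof of Theorem 2.4

Since $E$ is increasing, $H_x\subset H_y$ when $x\le y$. Hence $P_t$ preserves $\mathcal C_1$ for $t\le1$, and then for all $t$.

(i) Choose $j_0$ such that $z=z_{j_0}$ lies above a point $x$ with $\mathbb P(H_x)>0$. Then $z\in E$ and $\mathbb P(H_z)>0$. Put $\nu=\delta_z$ and $h(x)=\mathbb P(A_{j_0}\cap H_x)$. The function $h$ is increasing and $h\ge c_{j_0}P1$, so $\nu(h)>0$.

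For $g\in\mathcal C_1$, extended by $0$ outside $E$,
$$Pg(x)-g(z)h(x)=\mathbb E\Big[\mathbf 1_{H_x}\big(g(\Phi_1(x))-g(z)\mathbf 1_{A_{j_0}}\big)^+\Big].$$
Indeed, the positive part changes nothing on $H_x$, by (U). For each $\omega$, the integrand is a product of two nonnegative increasing functions of $x$. This proves Assumption 2.

For $j\ge j_0$ and $x\in K_j$,
$$Pg(z)\ge g(z_j)\,\mathbb P(A_j\cap H_z)\ge c_j\,\mathbb P(H_z)\,g(x).$$
So $K_j$ is dominated, and so are its subsets $K_1,\dots,K_{j-1}$. The sets $K_j$ cover $E$ and have increasing complements. Under (D), condition (2.4) holds with $m=1$ and $j$ large, because $\rho>0$.

(ii) Let $A_j$ be the event in (2.5). Both $A_j$ and $H_x$ are increasing in $\omega$. By association, (U) holds with $c_j=\mathbb P(A_j)$. ∎

## 4. Application to birth and death processes with memory

We consider $d$ species, with sizes $N=(N^1,\dots,N^d)$, which cooperate through a substance $Y\in C(\mathbb T;\mathbb R_+)$ that they release:
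$$\partial_tY=\Delta Y-Y^2+\sum_i\varphi_i(\xi)N^i_t.$$
The $\varphi_i$ are positive and continuous. The state is $X=(N,Y)$. Species $i$ gains an individual at rate $N^i\beta_i(X)$ and loses one at rate $N^i(\mu_i+c_iN^i)$, where $\mu_i\ge0$ and $c_i>0$.

The $\beta_i$ are increasing Borel functions with values in an interval $[\beta_-,\beta_+]\subset(0,\infty)$. They may be discontinuous, as in threshold responses. Through $Y$, the birth rates depend on the whole past of $N$. Absorption occurs when one species dies out, so $E=\{N^i\ge1\text{ for all }i\}$.

**Theorem 4.1.** *This process has a unique quasi-stationary distribution, and (1.1) holds.*

*Proof.* For each species $i$ and each level $l\ge1$, take independent Poisson processes of two kinds.

- Birth marks arrive at rate $\beta_+$ and carry independent uniform labels $v\in[0,\beta_+]$. Such a mark adds an individual if $l\le N^i$ and $v\le\beta_i(X)$.
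- Death marks arrive at rate $\mu_i+c_i(2l-1)$. Such a mark removes an individual if $l\le N^i$.

This defines a flow $\Phi$ with the required rates. It is increasing in the initial state. Indeed, a birth in the lower of two ordered copies also occurs in the upper one. A death that occurs only in the upper copy requires its $i$-th coordinate to be strictly larger. Between marks, the comparison principle preserves the order of the $Y$ components. Let $z_j$ be the state whose components are all equal to $j$.

Consider the event that no death mark of level at most $M$ occurs in $[0,1]$, and that each species has at least $M$ birth marks of level $1$ with label at most $\beta_-$ in $[0,1/2]$. It has positive probability. On this event, from any $x\in E$, the process survives and $N^i\ge M$ on $[1/2,1]$ for all $i$. Comparison with the equation $y'=M\min\varphi_1-y^2$ then gives $\Phi_1(x)\ge z_j$ for $M$ large. This proves (U), and that survival is possible.

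Each $N^i$ is bounded above by a logistic birth and death process with individual birth rate $\beta_+$, which comes down from infinity (see e.g. [24]). So $\max_{[1/2,1]}N^i$ is tight, uniformly in $x$. If the source term of $Y$ is at most $B$ on $[1/2,1]$, then $Y_1\le\sqrt B+2$, whatever $Y_{1/2}$ is. This proves (D).

Finally, for $x$ in a bounded set, $N$ and $Y$ are bounded on $[0,1]$ with high probability. Duhamel's formula then bounds the Lipschitz norm of $Y_1$, which gives tightness. Theorem 2.4 applies. ∎

## 5. Application to reaction–diffusion equations with degenerate noise

### 5.1 The noise

Let $\Omega$ be the Skorokhod space of càdlàg paths $[0,1]\to\mathbb R^q$ vanishing at $0$, with the law of $L$. We write $\omega\le\omega'$ if all coordinates of $\omega'-\omega$ are nondecreasing.

The next lemma is a form of Harris' inequality (see [3] for Brownian motion). We include a proof because our events are merely measurable.

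**Lemma 5.1.** *This noise is associated.*

*Proof.* Define the continuous map $\iota:\Omega\to L^1([0,2];\mathbb R^q)$ by $\iota\omega(t)=\omega(t\wedge1)$. Let $J$ be the closed cone of functions with nonnegative nondecreasing coordinates. If $\iota\omega'-\iota\omega\in J$, then $\omega\le\omega'$.

Let $A_1,A_2$ be increasing events and let $A_i'\subset A_i$ be compact. The set $F_i=\iota A_i'+J$ is closed, and $A_i'\subset\iota^{-1}F_i\subset A_i$. The function
$$\psi_i=(1-\operatorname{dist}(\cdot,F_i)/\varepsilon)^+$$
is continuous and nondecreasing along $J$.

Put $L^{(N)}_t=L_{\lfloor Nt\rfloor/N}$. Then $\psi_1(\iota L^{(N)})$ and $\psi_2(\iota L^{(N)})$ are increasing functions of finitely many independent real increments. By Harris' inequality [17], they are nonnegatively correlated. Letting $N\to\infty$ and then $\varepsilon\to0$ gives $\mathbb P(A_1\cap A_2)\ge\mathbb P(A_1')\mathbb P(A_2')$. Inner regularity concludes the proof. ∎

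**Lemma 5.2.** *There is $b>0$ such that, for all $M\ge b$ and $0<\delta\le t\le1$, the following holds on an event of positive probability. We have $L\ge\omega$ for some $\omega\in\Omega$ whose coordinates satisfy*
$$-b\le\omega^k\le M\ \text{ on }[0,1],\qquad\omega^k\le0\ \text{ on }[0,t-\delta],\qquad\omega^k_t\ge M-b.$$

*Proof.* By independence we may take $q=1$. Let $\bar L$ be the running supremum of $L$. For $b$ large, the event $\{\bar L-L\le b\text{ on }[0,1]\}$ has positive probability. So does $\{L_t-L_{t-\delta}\ge M+b\}$, since $L$ has a Gaussian component or upward jumps.

Both events are increasing, so their intersection has positive probability. On it, $\bar L_t-\bar L_{t-\delta}\ge M$, and the path
$$\omega_s=L_s-\bar L_s+\min\big(M,(\bar L_s-\bar L_{t-\delta})^+\big)$$
has the required properties. ∎

### 5.2 Proof of Theorem 1.1

We prove the result for general growth rates, which allows Allee effects and several stable equilibria. Replace $r_i(\xi)-\sum_jc_{ij}u_j$ in (1.2) by $r_i(\xi,u)$, under the following assumption.

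**Assumption 4.** *The function $r_i$ is continuous, locally Lipschitz in $u$ uniformly in $\xi$, and nondecreasing in $u_j$ for $j\ne i$. Moreover $r_i(\xi,u)\le a-\sum_jc_{ij}u_j$, where $a\ge0$ and $\sum_jc_{ij}p_j>0$ for all $i$ and some $p\in(0,\infty)^d$.*

For $\omega\in\Omega$, put $\Lambda^i=\sum_k\sigma_{ik}\omega^k$. We define $\Phi_t(x,\omega)=u(t)$ by $u_i=e^{\Lambda^i}v_i$, where $v$ is the mild solution of
$$\partial_tv_i=D_i\Delta v_i+v_i\,r_i(\xi,e^{\Lambda_t}v),\qquad v(0)=x.\tag{5.1}$$
Here $e^\Lambda v$ is the componentwise product.

The comparison principle holds for (5.1). Indeed, on a bounded range, adding a large multiple of $v$ makes the nonlinearity increasing, and Gronwall's lemma applies to the positive part of a difference in Duhamel's formula. Thus $\Phi$ is increasing in $x$. We check the hypotheses of Theorem 2.4 with $z_j\equiv(j,\dots,j)$.

*Step 1: global existence, (D) and tightness.* There are $\epsilon_0,c_0>0$ such that $\sum_jc_{ij}e^{y_j}p_j\ge c_0$ for all $i$ whenever $\max_j|y_j|\le\epsilon_0$. As long as $\max_j|\Lambda^j|\le\epsilon_0$, the function
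$$\frac1{c_0}\Big(a+\frac1{t+t_0}\Big)p$$
is a supersolution of (5.1), for every $t_0>0$. Taking $t_0$ small gives $v(t)\le c_0^{-1}(a+1/t)\,p$, whatever $x$ is.

A càdlàg path has oscillation at most $\epsilon_0$ on each of finitely many intervals $[t_k,t_{k+1})$ covering $[0,1)$. Restarting at each $t_k$ shows that the solution is global and that $\sup_x\|\Phi_1(x,\omega)\|_\infty<\infty$. This gives (D).

For $x$ in a bounded set, $v$ is bounded on $[0,1]$ by a constant depending only on $\omega$ and on that set. Duhamel's formula then bounds the Lipschitz norm of $\Phi_1(x,\omega)$, which gives tightness. The flow is Borel by Picard iteration. It defines a Markov process because $L$ has stationary independent increments.

*Step 2: monotonicity in the noise.* Adding an upward step at time $s$ to a coordinate of $\omega$ leaves $u$ unchanged before $s$. It increases $u(s)$, and does not change the later increments of the noise. By monotonicity in the initial state, it increases the whole solution.

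A nondecreasing càdlàg path is a uniform limit of nondecreasing step functions. By Gronwall's lemma, $\Phi_t(x,\cdot)$ is continuous for the uniform norm. So $\Phi$ is increasing in $\omega$.

*Step 3: proof of (2.5).* Let $(e_i)$ be the canonical basis, and let
$$\varrho(y)=\max\{|r_i(\xi,y'e_i)|:\ i\le d,\ \xi\in\mathbb T,\ 0\le y'\le y\}.$$
For $y>0$, set
$$w_i(t)=\exp\Big(-\int_0^t\varrho(ye^{\Lambda^i_s})\,ds\Big)\,e^{tD_i\Delta}(x_i\wedge y).$$
Then $w_i\le y$, so $r_i(\xi,e^\Lambda w)\ge r_i(\xi,e^{\Lambda^i}w_ie_i)\ge-\varrho(ye^{\Lambda^i})$. Hence $w$ is a subsolution of (5.1), and
$$u_i(t)\ge\exp\Big(\Lambda^i_t-\int_0^t\varrho(ye^{\Lambda^i_s})\,ds\Big)\,e^{tD_i\Delta}(x_i\wedge y).\tag{5.2}$$

Let $s_-$ and $s_+$ be the smallest and largest of the numbers $\sum_k\sigma_{ik}$. The heat kernel of the torus is bounded below at positive times. So there is $\kappa_0>0$ with $e^{D_i\Delta}(x_i\wedge\varepsilon)\ge\kappa_0\varepsilon^2$ for all $x\in E$ and all $i$.

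Given $M\ge b$, choose $\delta\le1$ with $\delta\varrho(\varepsilon e^{s_+M})\le1$. For the path $\omega$ of Lemma 5.2 with $t=1$, the bound (5.2) with $y=\varepsilon$ gives
$$u_i(1)\ge\kappa_0\varepsilon^2\exp\big(s_-(M-b)-\varrho(\varepsilon)-1\big),\qquad\forall x\in E.$$
By Step 2, the same holds for any noise $L\ge\omega$. Since $M$ is arbitrary, (2.5) follows.

*Step 4: survival is possible.* Fix $x_0\in E$ and put $y=e^{s_+b+1}\|x_0\|_\infty$. Choose $M$ with $s_-(M-b)\ge1$, and an integer $N$ such that $\delta=1/N$ satisfies $\delta\varrho(ye^{s_+M})\le1$.

Apply Lemma 5.2 with $t=\delta$, and use (5.2). With positive probability, the solution started from the constant $y$ stays above $x_0$ on $[0,\delta]$ and is above $y$ at time $\delta$. By the Markov property and monotonicity, it stays above $x_0$, hence in $E$, on $[0,1]$ with positive probability.

Lemma 5.1 and Theorem 2.4 conclude the proof. ∎

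### 5.3 Proof of Theorem 1.2

Put $\Lambda_t(\xi)=\sum_k\sigma_k(\xi)\omega^k_t$ and $u=v+\Lambda$, where
$$\partial_tv=\Delta v+\Delta\Lambda_t+f(\xi,v+\Lambda_t),\qquad v(0)=x.\tag{5.3}$$
Let $s_-$ and $s_+$ be the minimum and maximum of $\sum_k\sigma_k$, and let $z_j\equiv j$.

*Step 1: a universal bound.* Suppose that $|\omega^k|\le B$ on $[0,t_1]$ for all $k$, and let $\psi(t)=A(1+(t+t_0)^{-1/\beta})$ with $t_0>0$. For $A$ large, depending only on $B$, we have $\psi+\Lambda\ge\psi/2$ and
$$\Delta\Lambda+f(\xi,\psi+\Lambda)\le-\frac{a'}2\Big(\frac\psi2\Big)^{1+\beta}\le-\frac{\psi^{1+\beta}}{\beta A^\beta}\le\psi'.$$
So $\psi$ is a supersolution of (5.3), and symmetrically $-\psi$ is a subsolution. Taking $t_0$ small gives
$$\|v(t)\|_\infty\le A(B)\,(1+t^{-1/\beta}),\qquad0<t\le t_1,\ x\in C(\mathbb T).\tag{5.4}$$
This gives global existence and (D). Tightness and monotonicity in $x$ and $\omega$ follow as in Section 5.2.

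*Step 2: an upward push.* Fix $y\in\mathbb R$ and $M\ge b$. Let $B'$ bound $|\Delta\Lambda+f(\xi,w+\Lambda)|$ for $w\in[y-1,y]$ and $|\omega^k|\le M$. Let $\delta B'\le1$, let $\omega$ be as in Lemma 5.2, and suppose that $v(t-\delta)\ge y$.

Then $s\mapsto y-B'(s-t+\delta)$ is a subsolution of (5.3) on $[t-\delta,t]$. Hence
$$u\ge y-1-s_+b\ \text{ on }[t-\delta,t],\qquad u(t)\ge y-1+s_-(M-b).\tag{5.5}$$

*Step 3: conclusion.* Take $t=1$ and $\delta\le1/2$. On $[0,1-\delta]$ we have $|\omega^k|\le b$. By (5.4), $v(1-\delta)\ge y:=-A(b)(1+2^{1/\beta})$ for all $x$. This value does not depend on $M$, so (5.5) proves (2.5).

Next fix $x_0\in E$. Take $y=\sup x_0+1+s_+b$, choose $M$ with $s_-(M-b)\ge1$, and let $t=\delta=1/N$ with $N$ large. Then (5.5) shows that survival is possible, as in Step 4 of Section 5.2. Theorem 2.4 applies. ∎

*Remark 3.* In Theorem 1.2, take $n\ge1$, $q=1$, $\sigma_1\equiv1$, $f$ independent of $\xi$, and $E$ open. Constant profiles stay constant. The theorem for $n=0$ gives a quasi-stationary distribution carried by constants, and by uniqueness it is $\alpha$.

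On the other hand, a nonconstant profile never becomes constant. Indeed, $u(t,\cdot+e)-u(t,\cdot)$ solves a linear heat equation with bounded potential, for which backward uniqueness holds. This has two consequences.

1. From any nonconstant initial state, the conditional law and $\alpha$ are mutually singular at all times. So (1.1) cannot hold in total variation.
2. The open set obtained by removing the constants from $E$ carries no quasi-stationary distribution, since such a distribution would also be quasi-stationary for $E$. So the hypothesis that $E$ is increasing cannot be dropped.

For $d=2$, the weak cooperation hypothesis of Theorem 1.1 reads $c_{11},c_{22}>0$ and $c_{12}c_{21}<c_{11}c_{22}$, the condition used in [7] for Feller diffusions.

## References

[1] Z. P. Adams. Quasi-ergodicity of transient patterns in stochastic reaction-diffusion equations. arXiv:2203.16113.

[2] V. Bansaye, B. Cloez, P. Gabriel, A. Marguet. A non-conservative Harris ergodic theorem. *J. London Math. Soc.* 106, 2022.

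[3] D. Barbato. FKG inequality for Brownian motion and stochastic differential equations. *Electron. Commun. Probab.* 10, 2005.

[4] M. Benaïm, N. Champagnat, W. Oçafrain, D. Villemonais. Degenerate processes killed at the boundary of a domain. arXiv:2103.08534.

[5] R. N. Bhattacharya, O. Lee. Asymptotics of a class of Markov processes which are not in general irreducible. *Ann. Probab.* 16, 1988.

[6] O. Butkovsky, M. Scheutzow. Couplings via comparison principle and exponential ergodicity of SPDEs in the hypoelliptic setting. *Comm. Math. Phys.* 379, 2020.

[7] P. Cattiaux, S. Méléard. Competitive or weak cooperative stochastic Lotka–Volterra systems conditioned on non-extinction. *J. Math. Biol.* 60, 2010.

[8] N. Champagnat, D. Villemonais. Exponential convergence to quasi-stationary distribution and $Q$-process. *Probab. Theory Related Fields* 164, 2016.

[9] N. Champagnat, D. Villemonais. Lyapunov criteria for uniform convergence of conditional distributions of absorbed Markov processes. arXiv:1704.01928.

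[10] N. Champagnat, D. Villemonais. General criteria for the study of quasi-stationarity. *Electron. J. Probab.* 28, 2023.

[11] N. Champagnat, É. Strickler, D. Villemonais. Uniform Wasserstein convergence of penalized Markov processes. arXiv:2306.16051.

[12] R. Datko. Extending a theorem of A. M. Liapunov to Hilbert space. *J. Math. Anal. Appl.* 32, 1970.

[13] L. E. Dubins, D. A. Freedman. Invariant probabilities for certain Markov processes. *Ann. Math. Statist.* 37, 1966.

[14] W.-T. L. Fan, O. Tough. Quasi-stationary behavior of the stochastic FKPP equation on the circle. arXiv:2309.10998.

[15] P. A. Ferrari, L. T. Rolla. Yaglom limit via Holley inequality. *Braz. J. Probab. Stat.* 29, 2015.

[16] A. Guillin, B. Nectoux, L. Wu. Quasi-stationary distribution for strongly Feller Markov processes by Lyapunov functions and applications to hypoelliptic Hamiltonian systems. *J. Eur. Math. Soc.* 26, 2024.

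[17] T. E. Harris. A lower bound for the critical probability in a certain percolation process. *Proc. Cambridge Philos. Soc.* 56, 1960.

[18] G. Hinrichs, M. Kolb, V. Wachtel. Persistence of one-dimensional AR(1)-sequences. *J. Theoret. Probab.* 33, 2020.

[19] H. A. Hopenhayn, E. C. Prescott. Stochastic monotonicity and stationary distributions for dynamic economies. *Econometrica* 60, 1992.

[20] T. Kamae, U. Krengel. Stochastic partial ordering. *Ann. Probab.* 6, 1978.

[21] T. Kamihigashi, J. Stachurski. A unified stability theory for classical and monotone Markov chains. *J. Appl. Probab.* 56, 2019.

[22] D. G. Kendall. Unitary dilations of Markov transition operators, and the corresponding integral representations for transition-probability matrices. In *Probability and Statistics: The Harald Cramér Volume*, 1959.

[23] E. Nummelin. *General Irreducible Markov Chains and Non-Negative Operators*. Cambridge University Press, 1984.

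[24] S. Martínez, J. San Martín, D. Villemonais. Existence and uniqueness of a quasi-stationary distribution for Markov processes with fast return from infinity. *J. Appl. Probab.* 51, 2014.

[25] M. Pollak, D. Siegmund. Convergence of quasi-stationary to stationary distributions for stochastically monotone Markov processes. *J. Appl. Probab.* 23, 1986.

[26] D. Siegmund. The equivalence of absorbing and reflecting barrier problems for stochastically monotone Markov processes. *Ann. Probab.* 4, 1976.

[27] V. Vysotsky, V. Wachtel. Persistence of AR(1) sequences with Rademacher innovations and linear mod 1 transforms. arXiv:2305.10038.
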